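\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\vc}{\operatorname{VC}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of the Zhao--Ge bound for\\
uniform set systems of bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M_d(n)$ be the maximum size of a $(d+1)$-uniform family on $n$ points
with VC-dimension at most $d$. Zhao and Ge proved that
$\M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}+\M_{d-3}(n-5)$ for all $d\ge3$ and
$n\ge d+3$. We give a one-page proof. The last two terms together count a single
family of VC-dimension at most $d-2$ whose members have size $d-2$ or $d-1$.
We show that any such family can be attached to a star, after the star is
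altered on four points.
\end{abstract}

\section{Introduction}

The \emph{trace} of a set $F$ on a set $S$ is $F\cap S$. A family $\cF$
\emph{shatters} $S$ if every subset of $S$ is the trace of a member of $\cF$.
The VC-dimension $\vc(\cF)$ is the largest size of a shattered set. Let
$\M_d(n)$ be the maximum size of a family $\cF\subseteq\binom{[n]}{d+1}$ with
$\vc(\cF)\le d$.

\paragraph{Known results.}
A \emph{star}, which consists of all $(d+1)$-sets through a fixed point, shows
that $\M_d(n)\ge\binom{n-1}{d}$. Frankl and Pach~\cite{FP} proved that
$\M_d(n)\le\binom nd$. Improving on Chao, Xu, Yip and Zhang~\cite{CXYZ}, Yang
and Yu~\cite{YY} showed that $\M_d(n)\le\binom{n-1}{d}+O_d(n^{d-2})$.

Ahlswede and Khachatrian~\cite{AK} constructed families of size
$\binom{n-1}{d}+\binom{n-4}{d-2}$, and Mubayi and Zhao~\cite{MZ} conjectured
that this is optimal for large $n$. Wang, Xu and Zhang~\cite{WXZ} proved the
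conjecture for $d=2$. It was disproved for every $d\ge3$ by Zhao and
Ge~\cite{ZG1} and, independently, by Tran and Xu~\cite{TX}. The main theorem
of~\cite{ZG1} is the following.

\begin{theorem}[Zhao--Ge]\label{thm:ZG}
For every $d\ge3$ and $n\ge d+3$,
\[
  \M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}+\M_{d-3}(n-5).
\]
\end{theorem}

The simplest earlier proof we know is the original one, which also appears
in~\cite{ZG2}. It first proves a lifting lemma for pairs of $d$-uniform
families that cover a complete layer. It then assembles such a pair from five
auxiliary families, divides the overlap of the pair into three types of sets,
and finds two missing traces for each type.

For $d\ge4$, Zhao and Ge~\cite{ZG2} later added the term $2\M_{d-4}(n-6)$ to
Theorem~\ref{thm:ZG}. Tran and Xu~\cite{TX} had obtained this improved bound
for $n\ge 2d$, with $\binom{n-6}{d-3}$ in place of $\M_{d-3}(n-5)$. Both
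arguments check tables of certificates for about forty subsets of a six-point
core.

\paragraph{What is new.}
We give a simpler proof of Theorem~\ref{thm:ZG} in its full range. (We do not
address the additional term $2\M_{d-4}(n-6)$.) The new idea is to let the
lower-dimensional family occupy two consecutive layers. This gives a more
general statement with a direct proof.

\begin{theorem}\label{thm:two}
Let $d\ge2$ and $n\ge d+2$. Let $\cL$ be a family of subsets of
$\{5,\dots,n\}$, each of size $d-2$ or $d-1$, with $\vc(\cL)\le d-2$. Then
\[
  \M_d(n)\ge\binom{n-1}{d}+|\cL|.
\]
\end{theorem}

The Ahlswede--Khachatrian term and the recursive term of Theorem~\ref{thm:ZG}
both come from one family $\cL$, and the construction never has to tell them
apart. No covering pair or lifting lemma is needed, and the size of the family
is evident from its definition.

We keep two ideas from the earlier work. Sets are classified by their
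intersection with a small core~\cite{AK,TX,ZG2}, and a missing trace of an
inserted family is used to produce a missing trace of the whole
family~\cite{ZG1,TX}. No earlier result is used in the proofs.

\section{The proofs}

Subsets of shattered sets are shattered, so to prove that a family has
VC-dimension less than $r$ it suffices to show that it shatters no $r$-set.
Also, a shattered set is contained in a member. Hence, if all members have size
at most $r$, a shattered $r$-set is itself a member.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Call $F\cap[4]$ the \emph{head} and $F\setminus[4]$ the \emph{tail} of a set
$F\subseteq[n]$. We write heads without braces, so that $23$ means $\{2,3\}$.

Start with the star of all $(d+1)$-sets containing the point $1$. In every set
with head $1$, change the head to $2$. In every set with head $14$ and tail in
$\cL$, change the head to $34$. Finally, for each $T\in\cL$, add whichever of
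$23\cup T$ and $234\cup T$ has size $d+1$. Each step uses new heads, so the
resulting family $\cF$ has exactly $\binom{n-1}{d}+|\cL|$ members. They are the
$(d+1)$-sets of the following forms:
\[
\begin{array}{l|l}
  \text{head} & \text{tail}\\ \hline
  2,\ 12,\ 13,\ 123,\ 124,\ 134,\ 1234 & \text{arbitrary}\\
  23,\ 34,\ 234 & \text{in }\cL\\
  14 & \text{not in }\cL
\end{array}
\]
Suppose that $\cF$ shatters a $(d+1)$-set $E$, with head $A$ and tail $T$.
Then $E\in\cF$, so one of three cases occurs. Each gives a contradiction.

\medskip\noindent
\emph{Case 1: $|A|\ge3$.}
If $2\in A$, then $A$ meets every head in the table, so the empty trace on $E$
is missing. Otherwise $A=134$, and the trace $\{4\}$ is missing because neither
$4$ nor $24$ is in the table.

\medskip\noindent
\emph{Case 2: $A\in\{12,13,14\}$.}
Put $B=A\setminus\{1,2\}$. For each $J\subseteq T$, some member has trace
$B\cup J$ on $E$. Its head avoids the point $1$ and is not the head $2$, so its
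tail is in $\cL$. Thus $\cL$ shatters the $(d-1)$-set $T$, contrary to
$\vc(\cL)\le d-2$.

\medskip\noindent
\emph{Case 3: $A\in\{2,23,34\}$.}
A member containing $T$ has a head of size at most $|A|$. If $A=2$, that head
is $2$, so the trace $T$ is missing. Otherwise $T\in\cL$, so $14\cup T\notin\cF$
and that head is one of $2,12,13,23,34$. None of these is disjoint from $23$,
and none meets $34$ in exactly $\{4\}$. So the trace $T$ is missing if $A=23$,
and the trace $\{4\}\cup T$ is missing if $A=34$.

\medskip\noindent
Hence $\vc(\cF)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ZG}]
Let $\cH$ be a $(d-2)$-uniform family on $\{6,\dots,n\}$ with
$\vc(\cH)\le d-3$ and $|\cH|=\M_{d-3}(n-5)$. Put
\[
  \cL=\cH\cup
  \bigl\{T\subseteq\{5,\dots,n\}:\ 5\in T,\ |T|\in\{d-2,d-1\}\bigr\}.
\]
Suppose that $\cL$ shatters a $(d-1)$-set $S$. Then $S\in\cL$, so $5\in S$.
Traces on $S$ that avoid $5$ come only from $\cH$, so $\cH$ shatters the
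$(d-2)$-set $S\setminus\{5\}$, a contradiction. Thus $\vc(\cL)\le d-2$, and
Theorem~\ref{thm:two} applies with
\[
  |\cL|=\binom{n-5}{d-3}+\binom{n-5}{d-2}+|\cH|
       =\binom{n-4}{d-2}+\M_{d-3}(n-5).\qedhere
\]
\end{proof}

\end{document}
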